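\documentclass[pra,onecolumn,aps,notitlepage]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Exact condition for the energetic stability of coreless vortices and
       vortex dipoles in phase-separated binary condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, without an {\em ansatz} for the wave functions, when a coreless
vortex has lower energy than a normal vortex in a two-dimensional binary
condensate. For all masses and repulsive interactions, we prove that the singly
charged normal vortex has the least energy, among fillings and deformations of
any size and shape, if and only if two conditions hold. Its host must be a
stable bulk phase, and the chemical potential of the other species must not
exceed the lowest level bound to the empty core. In the phase-separated domain,
the second condition had been derived only for an infinitesimal filling. Above
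the threshold the population of the core grows linearly from zero. The same
threshold separates normal from coreless vortex dipoles of large size. For
every higher charge there are mixtures in which the condition fails and the
core fills discontinuously.
\end{abstract}

\maketitle


\section{Introduction}

A vortex in one species of a binary Bose-Einstein condensate can be normal,
with an empty core, or coreless, with the other species occupying the core.
Vortices with filled and empty cores have both been observed
\cite{Matthews,Anderson}, and vortex dipoles have been produced with a laser
obstacle in a single species \cite{Neely}. The filling gives a vortex inertia
\cite{Richaud} and can prevent a multiply charged vortex from splitting
\cite{Patrick,Doran}. Gautam, Muruganandam and Angom \cite{Gautam} found that an
obstacle moving through a phase-separated mixture sheds coreless dipoles for
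one set of interaction parameters and normal dipoles for another. They
accounted for this by comparing the energies of Gaussian and Thomas-Fermi (TF)
trial states. Such a comparison is between two upper bounds, and it cannot
locate the boundary between the two cases.

The closest general result is due to Catelani and Yuzbashyan \cite{Catelani}.
They took the filling to be infinitesimal at the transition, kept the vortex
profile fixed, and obtained a threshold from a linear Schr\"odinger equation.
This shows when the empty core is unstable. It leaves open whether a finite
bubble, which deforms the core, has lower energy while the empty core is still
locally stable. The question matters because the bulk transition between two
immiscible species is of first order. Exact results of this type are known for
axially symmetric vortices in the SO(5) model and in an extended
Ginzburg-Landau model \cite{Alama,Ignat}. There the interaction energy is convex
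in the densities, and phase separation is precisely the loss of this convexity.
Minimality of the singly charged vortex against asymmetric deformations is
known for a single field \cite{Mironescu,Chen,Ignat2,Murakami}.

In the present work, we solve the nonlinear problem. We prove that the
threshold of Ref.~\cite{Catelani} is exact for a singly charged vortex, for all
masses and repulsive couplings and with no symmetry assumed. The main step is
an identity, Eq.~(\ref{identity}), which writes the energy at the threshold as
a sum of four nonnegative terms. We then show that the core fills continuously,
and obtain the energies of large normal and coreless vortex dipoles. We also
show that the result is special to unit charge. Finally, we apply it to the two
$^{85}$Rb-$^{87}$Rb mixtures of Ref.~\cite{Gautam}.


\section{Binary condensate with a vortex}

\subsection{Mean-field energy in scaled units}

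Consider a vortex in species 1, in a region of a pancake-shaped condensate where
the trapping potential is uniform. The bulk of each species acts as a reservoir
of atoms for the core. The energy to be minimized at $T=0$ is then the
Gross-Pitaevskii (GP) energy at fixed chemical potentials $\mu_1>0$ and $\mu_2$,
\begin{equation}
 E=\int\Big[\sum_{i=1}^2\Big(\frac{\hbar^2}{2m_i}|\nabla\Psi_i|^2
   -\mu_i|\Psi_i|^2+\frac{g_{ii}}{2}|\Psi_i|^4\Big)
   +g_{12}|\Psi_1|^2|\Psi_2|^2\Big],
\end{equation}
where $g_{ij}>0$ are the two-dimensional couplings. Integrals written without a
differential are area integrals, $B_R$ is the disc of radius $R$ about the
origin, and $x_+=\max(x,0)$.

We measure lengths in units of $\xi=\hbar/\sqrt{2m_1\mu_1}$ and energies in
units of $\mu_1^2\xi^2/g_{11}$, and put $\Psi_1=\sqrt{\mu_1/g_{11}}\,u$ and
$\Psi_2=\sqrt{\mu_1/g_{12}}\,v$. Relative to uniform species 1, the energy
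density is
\begin{align}
 e(u,v)&=|\nabla u|^2+\epsilon|\nabla v|^2+W,\nonumber\\
 W&=\tfrac12(1-|u|^2)^2+(|u|^2-\mu)|v|^2+\tfrac12b^2|v|^4,
\end{align}
with
\begin{equation}
 \epsilon=\frac{m_1g_{11}}{m_2g_{12}},\qquad
 \mu=\frac{\mu_2g_{11}}{\mu_1g_{12}},\qquad
 b=\frac{\sqrt{g_{11}g_{22}}}{g_{12}} .
\end{equation}
The mixture is phase-separated for $b<1$. The two pure phases have equal
pressures at $\mu=b$.

The normal vortex is $(u_0,0)$ with $u_0=f(r)e^{i\theta}$, where
\begin{equation}
 f''+\frac{f'}{r}-\frac{f}{r^2}+(1-f^2)f=0,\qquad f(0)=0,\quad f(\infty)=1.
 \label{profile}
\end{equation}
We call $(u,v)$ admissible if $u-u_0$ and $v$ lie in the Sobolev space $H^1$ and
vanish outside some disc. The disc may be arbitrarily large, and inside it the
fields are unrestricted. Define
\begin{equation}
 G(u,v)=\int[e(u,v)-e(u_0,0)],\qquad \Delta=\inf G\leqslant0,
\end{equation}
where the infimum is over admissible states. The normal vortex is
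energetically stable when $\Delta=0$. Let $\lambda=\lambda(\epsilon)$ be the
lowest eigenvalue of
\begin{equation}
 -\epsilon\nabla^2\phi+f^2\phi=\lambda\phi .
 \label{linear}
\end{equation}
Our main result is that, {\em for all $\epsilon>0$, $b>0$ and real $\mu$,}
\begin{equation}
 \Delta=0\quad\text{if and only if}\quad
 \mu\leqslant\min\{b,\lambda(\epsilon)\}.
 \label{criterion}
\end{equation}
The proof is completed in Sec.~\ref{single}. We first establish the
inequalities for $f$ and $\phi$ on which it rests.


\subsection{Vortex profile in a single species}

We use the following known properties of the positive solution of
Eq.~(\ref{profile}) \cite{Herve}. It is an odd analytic function, $f'>0$ for
$r\geqslant0$, and $1-f=O(r^{-2})$ and $f'=O(r^{-3})$ at infinity. In
particular there is a constant $\gamma$ such that
\begin{equation}
 \int_{B_R}e(u_0,0)=2\pi\ln R+\gamma+o(1),\qquad R\to\infty .
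 \label{gamma}
\end{equation}
Define
\begin{equation}
 U=1-f^2,\qquad h=f'+\frac fr,\qquad p=\frac{rf'}{f},\qquad M=f^2(1+p).
\end{equation}
Equation~(\ref{profile}) gives
\begin{equation}
 h'=-fU,\qquad rp'=1-p^2-r^2U,\qquad (rf^2p')'=2rf^2(M-1).
 \label{relations}
\end{equation}
Since $M(0)=0$, the last relation shows that $p'<0$ for small $r$. Suppose that
$p'$ vanishes for the first time at $r_0$. Then $M(r_0)\geqslant1$. But $M'>0$
wherever $p'\geqslant0$, so $M>1$ and $p'>0$ hold just beyond $r_0$ and persist
for all $r>r_0$. This makes $f$ unbounded, which is false. Hence $p'<0$ and
$p<p(0)=1$ for $r>0$.

Direct differentiation now gives
\begin{equation}
 (U^2-2f'^2)'=-\frac{4ff'(1-p)}{r^2}<0,\qquad
 (2f'h-U^2)'=\frac{2f^2p'}{r^2}<0 .
\end{equation}
Both differentiated quantities vanish at infinity, so both are positive. As
$(U/h)'=-f(2f'h-U^2)/h^2$ and $h(0)=2f'(0)$, we obtain
\begin{equation}
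 \sqrt2f'<U,\qquad (U/h)'<0,\qquad h(0)>1 .
 \label{fbounds}
\end{equation}
The first of these has the form of Modica's gradient bound \cite{Modica}.


\subsection{Bound state of the second species}

An attractive potential always binds in two dimensions. Thus $0<\lambda<1$,
and $\phi$ can be taken positive and radial. Put
\begin{equation}
 S=-\frac{\phi'}{\phi},\qquad k=\sqrt{\frac{1-\lambda}{\epsilon}},\qquad
 \alpha=\frac{\epsilon S}{\lambda},\qquad\kappa=\frac{\epsilon k}{\lambda},
 \qquad\omega=\alpha'+\frac{\alpha}{r}.
\end{equation}
Since $f\to1$, the decaying solution has $S\to k$, and so $\alpha\to\kappa$ at
infinity. Equation~(\ref{linear}) takes the Riccati form
\begin{equation}
 \lambda\omega=\epsilon S^2+\lambda-f^2,\qquad\text{or}\qquad
 \omega=U+S\alpha-k\kappa f^2 .
 \label{riccati}
\end{equation}
We need a lower and an upper bound on $\omega$.

For the lower bound, let $X=\alpha-\kappa f$ and
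$Z=\exp[-\int_0^r(S+kf)\,dr]$. Then $\omega-U=(S+kf)X$, and
\begin{equation}
 (rXZ)'=rZ\,(U-\kappa h).
\end{equation}
The function $rXZ$ vanishes at the origin and at infinity, so $U-\kappa h$
changes sign. By Eq.~(\ref{fbounds}) it does so only once, from positive to
negative. Therefore $X>0$, which gives
\begin{equation}
 S\geqslant kf,\qquad\omega\geqslant U,\qquad\kappa<1/h(0)<1 .
 \label{lower}
\end{equation}

For the upper bound, let $\Lambda=\omega/h$, so that $\Lambda(0)=1/h(0)<1$.
Equations~(\ref{relations}) and (\ref{riccati}) give
\begin{equation}
 h\Lambda'=2(S\alpha'-k\kappa ff')+f(\Lambda U-2f').
 \label{Lambda}
\end{equation}
Suppose that $\Lambda$ reaches $\sqrt2$, for the first time at $r_0$. Consider
any $r\geqslant r_0$ at which $\Lambda(r)$ is the maximum of $\Lambda$ on $[0,r]$.
Integrating $(r\alpha)'=\Lambda\,(rf)'$ gives $\alpha\leqslant\Lambda f$ at this
point, and hence
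$\alpha'=\Lambda h-\alpha/r\geqslant\Lambda f'>\kappa f'$. By
Eqs.~(\ref{fbounds}) and (\ref{lower}), both terms on the right of
Eq.~(\ref{Lambda}) are then positive. It follows that $\Lambda$ increases on
all of $[r_0,\infty)$. Integrating $(r\alpha)'\geqslant\sqrt2\,(rf)'$ now gives
$\kappa=\lim\alpha\geqslant\sqrt2$, in contradiction with Eq.~(\ref{lower}).
Thus, for every $\epsilon$ and every $r$,
\begin{equation}
 U\leqslant\omega<\sqrt2\,h .
 \label{key}
\end{equation}

The same estimates bracket the eigenvalue. The inequality $\kappa<1$ reads
$\epsilon(1-\lambda)<\lambda^2$. In the other direction,
Eq.~(\ref{fbounds}) gives $f\leqslant\tanh(r/\sqrt2)$, so that
$f^2\leqslant1-e^{-r^2/2}$. The trial function $e^{-\beta r^2/2}$ then yields
$\lambda\leqslant\epsilon\beta+1/(1+2\beta)$. Optimizing $\beta$, we find
\begin{equation}
 \tfrac12\big(\sqrt{\epsilon^2+4\epsilon}-\epsilon\big)<\lambda(\epsilon)
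 \leqslant\sqrt{2\epsilon}-\tfrac12\epsilon,
 \label{bracket}
\end{equation}
where the upper bound is for $\epsilon<2$. By the variational principle,
$\lambda(\epsilon)$ is also increasing and concave, and hence continuous.


\section{Filling modified condensate density}

\subsection{Reduction to axial symmetry}
\label{symmetry}

We first show that $\Delta$ can be computed from states $(Fe^{i\theta},w)$ with
$F$ and $w$ radial and $w\geqslant0$ nonincreasing. Rearrangement of the modulus
of a singly charged vortex has been used by Murakami \cite{Murakami} for the
magnetic Ginzburg-Landau energy. We give a direct proof of the version needed
here, in which the estimate of the flow adapts the ball growth of Sandier and
Jerrard \cite{Sandier}.

Replacing $u$ by $u/\max(1,|u|)$ does not raise $G$, and $G$ is continuous in
$H^1$. After multiplying $u-u_0$ by a factor slightly below one and
approximating, we may take $v$ smooth, $|u|<1$, and $u-u_0$ equal to
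$(R_0^2-r^2)_+^3$ times a polynomial in the Cartesian coordinates. Write
$u=\rho e^{i\varphi}$. Since $u_0$ is real analytic, the level sets of $\rho$
have zero area. By Sard's theorem, almost all of them are regular curves.

Let $F$ be the radial increasing rearrangement of $\rho$, and $w$ the radial
decreasing rearrangement of $|v|$. Both are Lipschitz. The function $F$
increases strictly from $F(0)=0$ and equals $f$ beyond some radius $R_1$. We
have $\rho=F(\hat r)$, where the function $\hat r$ has the same area
distribution as $r$. Rearrangement preserves the terms of the energy that
contain only one density, and it does not increase $\int|\nabla v|^2$ or
$\int\rho^2|v|^2$ \cite{Lieb}. It remains to prove that
\begin{equation}
 \int\big[\,|\nabla u|^2-F'^2-F^2/r^2\big]\geqslant0 .
 \label{rearr}
\end{equation}

\subsubsection{Density gradient}

Let $P(r)$ be the length of the curve $\hat r=r$, and $\sigma=P-2\pi r$. The
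isoperimetric inequality gives $\sigma\geqslant0$, and $\sigma=0$ for $r>R_1$.
We integrate $|\nabla\rho|^2\geqslant2F'(\hat r)|\nabla\rho|-F'(\hat r)^2$ with
the coarea formula. For $R>R_1$ the result is
\begin{equation}
 \int_{B_R}|\nabla\rho|^2\geqslant\int_{B_R}F'^2+2\int F'^2\sigma\,dr .
 \label{modulus}
\end{equation}
We shall see that the last term covers any reduction of the flow energy.

\subsubsection{Flow outside a level curve}

Take an interval $I=(r_-,r_+)$ for which $\hat r=r_-$ is a regular curve. Cover
the region $\hat r\leqslant r_-$ by the convex hulls of its components. Whenever
two of the convex sets meet, replace them by the hull of their union. These
operations do not increase the total perimeter. They end with finitely many
disjoint convex sets that contain all zeros of $u$, so the winding numbers
around the sets add up to one.

Expand one set of nonzero winding by moving its boundary outward at unit
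speed. When it meets another set, merge as before and choose again. At time $t$
the total perimeter is at most $P(r_-)+2\pi t$. The region $E_I$ swept by the
moving boundary up to time $T$ therefore has area at most $P(r_-)T+\pi T^2$.
Each of the moving curves carries $\oint|\nabla\varphi|\,dl\geqslant2\pi$.
With $T=[r_+-P(r_-)/2\pi]_+$ we obtain
\begin{equation}
 E_I\subset\{\hat r\geqslant r_-\}\cap B_{R_1+r_+},\qquad
 |E_I|\leqslant\pi(r_+^2-r_-^2),\qquad
 \int_{E_I}|\nabla\varphi|\geqslant2\pi(r_+-r_-)-\sigma(r_-).
 \label{swept}
\end{equation}
To make $E_I$ depend measurably on $I$, we replace it by the set that obeys the
first two conditions and collects the largest values of $|\nabla\varphi|$,
breaking ties by the distance from the origin. This preserves
Eq.~(\ref{swept}).

\subsubsection{Flow energy}

Let $q(r)$ be continuous and nonincreasing, with $0\leqslant q\leqslant1/r$,
$q=1/r$ for $r\leqslant R$, and $q=0$ for $r\geqslant R+1$. Put $j_0=F^2q$.
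For $r<R$,
\begin{equation}
 j_0'=F'^2-(F'-F/r)^2\leqslant F'^2 .
 \label{square}
\end{equation}
Let $I$ run over the components of the sets $\{j_0>s\}$, and let $\int dI$ denote
summation over the components followed by integration over $s>0$. Then
$j_0=\int1_I\,dI$, and the left ends $r_-$ are distributed with density
$(j_0')_+$. Since $j_0'>0$ implies $F'>0$, Eq.~(\ref{swept}) applies to almost
every $I$. The function $j=\int1_{E_I}\,dI$ vanishes outside $B_{R'}$, where
$R'=R+R_1+1$. Equations~(\ref{swept}) and (\ref{square}) give
\begin{equation}
 \int j|\nabla\varphi|\geqslant\int\frac{j_0}{r}-\int F'^2\sigma\,dr .
 \label{jlinear}
\end{equation}

Next we show that
\begin{equation}
 \int j^2/\rho^2\leqslant\int j_0^2/F^2 .
 \label{jquad}
\end{equation}
Fix $\nu>0$ and choose $L$ with $q(L)=\nu$. Call $I$ long if $r_+>L$, and short
otherwise. Let $m(r)$ be the measure of the long intervals with $r_-<r$.
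For $r<L$ these are the intervals containing $[r,L]$, while for $r>L$ we have
$j_0'\leqslant\nu(F^2)'$. Hence
\begin{align}
 m(r)&=\min_{[r,L]}j_0\geqslant\nu F(r)^2, && r<L,\nonumber\\
 m(r)&=j_0(L)+\int_L^r(j_0')_+\,dr\leqslant\nu F(r)^2, && r\geqslant L.
\end{align}
The long intervals contribute at most $m(\hat r)$ to $j$. Using the area bound
in Eq.~(\ref{swept}) for the short ones, we get
\begin{equation}
 \int(j-\nu\rho^2)_+\leqslant\int_{B_L}(m-\nu F^2)+\int_{\rm short}|E_I|\,dI
 \leqslant\int_{B_L}(j_0-\nu F^2)=\int(j_0-\nu F^2)_+ .
\end{equation}
Integration over $\nu$ proves Eq.~(\ref{jquad}), because
$2\int_0^\infty(j-\nu\rho^2)_+\,d\nu=j^2/\rho^2$.

We now insert Eqs.~(\ref{jlinear}) and (\ref{jquad}) in
$\rho^2|\nabla\varphi|^2\geqslant2j|\nabla\varphi|-j^2/\rho^2$. As
$2q/r-q^2\geqslant0$ everywhere, this gives
\begin{equation}
 \int_{B_{R'}}\rho^2|\nabla\varphi|^2\geqslant\int_{B_R}\frac{F^2}{r^2}
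 -2\int F'^2\sigma\,dr .
\end{equation}
On adding Eq.~(\ref{modulus}), the terms with $\sigma$ cancel. The annulus
between $R$ and $R'$ contributes $O(1/R)$, so $R\to\infty$ yields
Eq.~(\ref{rearr}).


\subsection{Density around a filled core}
\label{density}

Fix a nonincreasing Lipschitz filling $w\geqslant0$ supported in $B_R$, and
minimize $G$ over radial $F$ with $F=f$ for $r\geqslant R$. The direct method
gives a minimizer with $0\leqslant F\leqslant1$. For $r<R$ it solves
\begin{equation}
 F''+\frac{F'}{r}-\frac{F}{r^2}=(F^2+w^2-1)F .
 \label{Feq}
\end{equation}
By uniqueness for this differential equation, $F>0$ on $(0,R]$. Moreover, $F/r$
is continuously differentiable and positive up to the origin.

We compare $F$ with the normal vortices of other chemical potentials,
$f_c(r)=\sqrt c\,f(\sqrt c\,r)$. For constant $c$ these solve Eq.~(\ref{Feq})
with $w^2$ replaced by $1-c$. At fixed $r>0$, $f_c$ increases from zero to
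infinity with $c$. There is thus a unique function $c(r)>0$ with
\begin{equation}
 F(r)=\sqrt{c}\,f(y),\qquad y=r\sqrt{c},\qquad c(R)=1 .
 \label{cdef}
\end{equation}

For a constant $c_0>0$, the Wronskian $Q=r(F'f_{c_0}-Ff_{c_0}')$ obeys
\begin{equation}
 Q'=rFf_{c_0}\big[F^2-f_{c_0}^2+w^2-(1-c_0)\big].
\end{equation}
Consider an interval on which $c>c_0$, and whose ends are points with $c=c_0$ or
the origin. Then $Q\geqslant0$ at the left end and $Q\leqslant0$ at the right
end, so $w^2<1-c_0$ somewhere inside. In the same way, such an interval with
$c<c_0$ contains a point where $w^2>1-c_0$.

The first statement with $c_0=1$ shows that $c\leqslant1$. If
$c(r_1)>c_0>c(r_2)$ for some $r_1<r_2$, an interval of the first kind would
precede one of the second kind. This is impossible, as $w$ is nonincreasing.
Hence
\begin{equation}
 z=1-c\geqslant0,\qquad\zeta=\tfrac12rc'\geqslant0 .
 \label{signs}
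\end{equation}


\section{Stability of normal and coreless vortices}

\subsection{Single vortex}
\label{single}

\subsubsection{Normal vortex}

We begin with the most demanding case, $\mu=b=\lambda(\epsilon)$, and take $F$ and
$w$ as in Sec.~\ref{density}. In the following equations $f$, $U$, $h$, $S$ and
$\omega$ are evaluated at $y$. From Eq.~(\ref{cdef}) we have $yy'/r=c+\zeta$, and
\begin{equation}
 F'+F/r=(c+\zeta)h,\qquad1-F^2=z+cU .
\end{equation}
By Eq.~(\ref{relations}), the function $H(y)=\frac12y^2(h^2-\frac12U^2)$ has
$dH/dy=y(h^2-U+\frac12U^2)$. Therefore $\Phi=\int_0^ysU(s)\,ds+cH(y)$ satisfies
\begin{equation}
 \frac1r\frac{d\Phi}{dr}
 =(c+\zeta)U+c(c+\zeta)\big(h^2-U+\tfrac12U^2\big)
  +c\zeta\big(h^2-\tfrac12U^2\big).
\end{equation}
Subtracting this from $(c+\zeta)^2h^2+\frac12(z+cU)^2$, we find for the first
species
\begin{equation}
 F'^2+\frac{F^2}{r^2}+\frac12(1-F^2)^2
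 =h^2\zeta^2+\frac12z^2-Uz\zeta+\frac1r\frac{d}{dr}(\Phi-F^2).
 \label{first}
\end{equation}
The quantity $\Phi-F^2$ vanishes at the origin. At $r=R$ it has the same value as
for the normal vortex, for which $z=\zeta=0$. The last term thus drops out of $G$.

For the second species we complete a square in the manner of Bogomolny
\cite{Bogomolny}, using the locally rescaled slope $Y=\sqrt c\,S(y)$:
\begin{equation}
 \int w'^2=\int\big[(w'+Yw)^2+(Y'+Y/r-Y^2)w^2\big].
\end{equation}
Here $\epsilon(Y'+Y/r)=\lambda\omega(c+\zeta)$, and Eq.~(\ref{riccati}) gives
$\epsilon Y^2=c\lambda(\omega-1)+F^2$. Hence
\begin{equation}
 \epsilon(Y'+Y/r-Y^2)+F^2-\lambda=-\lambda(z-\omega\zeta).
 \label{second}
\end{equation}
We combine Eqs.~(\ref{first})--(\ref{second}) with the remaining term
$\frac12\lambda^2w^4$, and obtain the exact identity
\begin{equation}
 G=\int_{B_R}\Big[\epsilon(w'+Yw)^2+\tfrac12(\lambda w^2-z+\omega\zeta)^2
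   +\big(h^2-\tfrac12\omega^2\big)\zeta^2+(\omega-U)\,z\zeta\Big].
 \label{identity}
\end{equation}
All four terms are nonnegative by Eqs.~(\ref{key}) and (\ref{signs}). By
Sec.~\ref{symmetry}, $G\geqslant0$ for every admissible state when
$\mu=b=\lambda$.

Now let $\mu\leqslant\mu_c=\min\{b,\lambda(\epsilon)\}$. Since $\lambda$ is
continuous and tends to zero with $\epsilon$, there is an
$\epsilon_0\in(0,\epsilon]$ with $\lambda(\epsilon_0)=\mu_c$. Lowering $\epsilon$
to $\epsilon_0$ and $b$ to $\mu_c$ cannot raise $G$. The case just treated then
gives
\begin{equation}
 G(u,v)\geqslant(\mu_c-\mu)\int|v|^2\geqslant0 .
 \label{coercive}
\end{equation}
This proves that the condition in Eq.~(\ref{criterion}) is sufficient. For $v=0$
it reduces to the known inequality $G(u,0)\geqslant0$ \cite{Mironescu}, so any
state below the normal vortex contains the second species.

\subsubsection{Coreless vortex}

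If $\mu>b$, take a disc of radius $R$ with $u=0$ and $|v|^2=\mu/b^2$, joined to
the normal vortex across a layer of unit width. Its energy is at most
$\frac12\pi R^2(1-\mu^2/b^2)+O(R)$, so $\Delta=-\infty$. If $\mu>\lambda$, take
$u=u_0$ and $v$ proportional to $\phi$, cut off at a large radius. Optimizing
the amplitude gives
\begin{equation}
 \Delta\leqslant-\frac{(\mu-\lambda)^2}{2b^2}\,
 \frac{(\int\phi^2)^2}{\int\phi^4}<0 ,
 \label{upper}
\end{equation}
which is the instability found in Ref.~\cite{Catelani}. The proof of
Eq.~(\ref{criterion}) is complete.

To follow the transition we need lower bounds on $\Delta$ for
$\lambda<\mu\leqslant b<1$. They come from a scaling argument. Suppose that
$G\geqslant0$ holds for some interaction energy $W_0$, and that
$W\geqslant\tau W_0$ with $0<\tau\leqslant1$. A dilation turns the energy with
$\tau W_0$ on $B_R$ into the energy with $W_0$ on $B_{\sqrt\tau R}$. The dilated
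state can be joined to $u_0$ across an annulus of unit width at a cost
$O(1/R)$. By Eq.~(\ref{gamma}), the energy with $W$ then obeys
\begin{equation}
 G\geqslant\pi\ln\tau .
 \label{scaling}
\end{equation}

At $\mu=b$, put $\tilde v=\sqrt b\,v$, $\eta^2=\epsilon/b$ and $\delta=1/b-1$.
Here $\eta$ is the ratio of the coherence length of species 2 to that of
species 1, and
\begin{equation}
 e=|\nabla u|^2+\eta^2|\nabla\tilde v|^2
   +\tfrac12(1-|u|^2-|\tilde v|^2)^2+\delta|u|^2|\tilde v|^2 .
 \label{coexist}
\end{equation}
If $\eta^2\delta\geqslant1$, then $\epsilon(1-b)\geqslant b^2$. Comparison with
$\epsilon(1-\lambda)<\lambda^2$ shows that $b<\lambda$, so $\Delta=0$. If
$\eta^2\delta<1$, we use Eq.~(\ref{scaling}) with $\tau=\eta^2\delta$, taking for
$W_0$ the interaction with $\delta$ replaced by $\eta^{-2}$. As $G$ is
nonincreasing in $\mu$, we conclude that
$\Delta\geqslant\pi\ln\min\{1,\eta^2\delta\}$ for all $\mu\leqslant b$. In
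particular $\Delta$ is finite there.

For $\lambda<\mu<b$, define
\begin{equation}
 s=\frac{\mu-\lambda}{b-\lambda},\qquad
 b_s^2=\lambda^2+\frac{b^2-\lambda^2}{s}>b^2 .
\end{equation}
With the parameters $(\mu,b)$ shown as subscripts,
$G_{\mu,b}=(1-s)G_{\lambda,\lambda}+sG_{b,b_s}$. The first term is nonnegative.
In the second, minimization over $|v|^2$ and the inequality
$(b-|u|^2)_+\leqslant b(1-|u|^2)_+$ give
$W\geqslant\frac12(1-b^2/b_s^2)(1-|u|^2)^2$. Applying Eq.~(\ref{scaling}) to
the first species alone, we obtain
\begin{equation}
 \Delta\geqslant\pi s\ln\Big(1-\frac{b^2}{b_s^2}\Big)
 =-\frac{\pi b^2}{b^2-\lambda^2}\,s^2+O(s^3).
 \label{quadratic}
\end{equation}

Equations~(\ref{upper}) and (\ref{quadratic}) place $-\Delta$ between two
positive multiples of $(\mu-\lambda)^2$ near the threshold. They also fix the
scaled population $N=\int|v|^2$ of the core. Evaluating a given state at the
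chemical potentials $\lambda$ and $2\mu-\lambda$ shows that
\begin{equation}
 -G\leqslant(\mu-\lambda)N\leqslant G-\Delta(2\mu-\lambda).
\end{equation}
For states with $G\to\Delta(\mu)$, $N$ thus lies between two positive multiples
of $\mu-\lambda$. {\em For $\lambda<b<1$ the transition to the coreless vortex is
of second order, and the filling grows linearly from zero.}


\subsection{Vortex dipole}

Let $b<1$ and $\mu\leqslant b$. The interaction energy can be written as
\begin{equation}
 W=\tfrac12(1-|u|^2-b|v|^2)^2+\big[(1-b)|u|^2+b-\mu\big]|v|^2\geqslant0 .
\end{equation}
Where $\frac12\leqslant|u|\leqslant1$, it therefore satisfies
\begin{equation}
 C^{-1}W\leqslant(1-|u|^2)^2+|v|^2+|v|^4\leqslant CW .
 \label{comparable}
\end{equation}
Here and below $C$ denotes constants independent of the size $D$ of the dipole.

Place discs of radius $\ell=\ln D$ at $\mathbf r_\pm=(0,\pm D/2)$. By a dipole we
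mean any state of finite energy that has $|u|\geqslant\frac12$ outside these
discs and winding numbers $\pm1$ around them. The fields inside the discs are
unrestricted. Let $E_{\rm c}$ be the infimum of $\int e$ over all dipoles, and
$E_{\rm n}$ the infimum over normal dipoles, those with $v=0$. We show that,
as $D\to\infty$,
\begin{equation}
 E_{\rm n}=4\pi\ln D+2\gamma+o(1),\qquad
 E_{\rm c}=4\pi\ln D+2\gamma+2\Delta+o(1).
 \label{dipole}
\end{equation}
The separation into core and flow energies follows the method of
Ref.~\cite{BBH}.

Let $\theta_\pm$ be the polar angles about $\mathbf r_\pm$, and
$\vartheta=\theta_+-\theta_-$. Let $O_a$ be the exterior of the two discs of
radius $a$ about these points. For $\ell\leqslant a\leqslant\sqrt D$,
\begin{equation}
 \int_{O_a}|\nabla\vartheta|^2=4\pi\ln(D/a)+o(1),\qquad
 \int_{O_a}|\nabla\vartheta|^4=o(1).
\end{equation}
For the upper bound, take a fixed admissible $(u,v)$ and form the dipole with
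components $u(\mathbf r-\mathbf r_+)\,u^*(\mathbf r-\mathbf r_-)$ and
$v(\mathbf r-\mathbf r_+)+v(\mathbf r-\mathbf r_-)$. Each disc of radius $\ell$
has energy $2\pi\ln\ell+\gamma+G(u,v)+o(1)$, and $O_\ell$ has energy
$4\pi\ln(D/\ell)+o(1)$. Taking the infimum over $(u,v)$ bounds $E_{\rm c}$ from
above as required.

For the lower bound, consider a dipole with $|u|\leqslant1$ and energy at most
$4\pi\ln D+C$. In $O_\ell$ we can write $u=\rho e^{i(\vartheta+\chi)}$ with
$\chi$ single valued. With $\tilde e=e(\rho e^{i\chi},v)$,
\begin{equation}
 e=\tilde e+|\nabla\vartheta|^2+2\nabla\vartheta\cdot\nabla\chi
   -(1-\rho^2)\big(|\nabla\vartheta|^2+2\nabla\vartheta\cdot\nabla\chi\big).
\end{equation}
Since $|\nabla\vartheta|\leqslant2/\ell$, Eq.~(\ref{comparable}) bounds the last
term by $\frac14\tilde e+C|\nabla\vartheta|^4$ for large $D$. The field
$\nabla\vartheta$ is divergence free. On each circle bounding $O_a$ its normal
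component is $O(1/D)$ and its flux is zero. Integration by parts and the trace
and Poincar\'e inequalities then give
$|\int_{O_a}\nabla\vartheta\cdot\nabla\chi|
\leqslant C(a/D)(\int_{O_a}\tilde e)^{1/2}$. Hence
\begin{equation}
 \int_{O_a}e\geqslant4\pi\ln(D/a)+\frac12\int_{O_a}\tilde e-o(1).
 \label{outer}
\end{equation}

With $a=\ell$ this shows that $\int_{O_\ell}\tilde e=O(\ln\ln D)$. The number of
radii $a=2^i\ell$ below $\sqrt D$ is of order $\ln D$. For one of them,
therefore, $\int\tilde e=o(1)$ on both annuli
$a<|\mathbf r-\mathbf r_\pm|<2a$.

On the annulus about $\mathbf r_+$ we have $u=\rho e^{i(\theta_++\chi_+)}$, where
$\chi_+=\chi-\theta_-$ has $\int|\nabla\chi_+|^2=o(1)$. Let $\bar\chi_+$ be its
mean. Using a weight linear in the radius, we interpolate from
$(\rho,\chi_+,v)$ at the inner edge to $(f,\bar\chi_+,0)$ at the outer edge. By
the Poincar\'e inequality and Eq.~(\ref{comparable}), the interpolated state
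has energy $2\pi\ln2+o(1)$ on the annulus. Continued outward as a normal
vortex, it is admissible up to a translation and a constant phase. Thus
\begin{equation}
 \int_{|\mathbf r-\mathbf r_+|<a}e\geqslant2\pi\ln a+\gamma+\Delta-o(1).
\end{equation}
Complex conjugation gives the same bound at $\mathbf r_-$. Adding
Eq.~(\ref{outer}) proves the formula for $E_{\rm c}$. With $v=0$ throughout, the
same steps give $E_{\rm n}$, since $\inf G(u,0)=0$.

Equations~(\ref{criterion}) and (\ref{dipole}) settle the comparison for large
dipoles. {\em The limit of $E_{\rm n}-E_{\rm c}$ is positive if
$\mu>\lambda(\epsilon)$ and zero otherwise.} For $\mu<\mu_c$, comparison with the
energy at $\mu_c$ also shows that any dipole of energy $E_{\rm c}+o(1)$ has
$\int|v|^2=o(1)$.


\subsection{Multiply charged vortex}

Consider axially symmetric states $(Fe^{in\theta},w)$ of charge $n\geqslant2$.
Let $f_n$ be the normal profile, which obeys $f_n\leqslant Cr^n$ \cite{Herve}.
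Define $G_n$ and $\lambda_n$ as before, with $f_n$ in place of $f$. Using the
equation for $f_n$, as in Ref.~\cite{Lassoued}, we have
\begin{equation}
 G_n=\int\Big[f_n^2\,|\nabla(F/f_n)|^2+\tfrac12(F^2-f_n^2)^2
     +\epsilon w'^2+(F^2-\mu)w^2+\tfrac12b^2w^4\Big].
 \label{Gn}
\end{equation}
At $\mu=b$, take a bubble of radius $a<1$ with $\sqrt b\,w=(1-r^2/a^2)_+$. Let
$F/f_n$ vanish for $r<a$ and rise linearly to one at $r=2a$. Then
\begin{equation}
 G_n\leqslant Ca^{2n}+2\pi\eta^2-\frac{7\pi}{30}a^2 ,
\end{equation}
where $C$ depends only on $n$. Because $n\geqslant2$, there is an $a=a_n$ for which
the right side is negative whenever $\eta\leqslant a_n/4$. This holds for every $b$.

Fix such an $\eta$ and let $b$ decrease. The ratio $\lambda_n/b$ is the lowest
eigenvalue of $-\eta^2\nabla^2+f_n^2/b$, which diverges as $b\to0$. For small
$b$ we thus have $\mu=b<\lambda_n$. The empty core is stable against an
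infinitesimal filling, and yet the bubble has lower energy.

For these parameters and any $\mu\leqslant b$, completing the square in
$F^2-f_n^2$ in Eq.~(\ref{Gn}) gives
\begin{equation}
 G_n\geqslant\int\big[\epsilon w'^2+(f_n^2-b)w^2-\tfrac12w^4\big]
 \geqslant(C_1-C_2N)\int(w'^2+w^2),
\end{equation}
with $C_1,C_2>0$ independent of $\mu$. The second step uses $b<\lambda_n$ and the
Gagliardo-Nirenberg inequality $\int w^4\leqslant CN\int w'^2$. Every state with
$G_n<0$ therefore has $N>C_1/C_2$. There is no such state at $\mu=0$, and
there is one for $\mu$ slightly below $b$. {\em For each $n\geqslant2$ the core in
these mixtures fills by a jump, before the linear threshold is reached.}


\section{Results for $^{85}$R\lowercase{b}-$^{87}$R\lowercase{b} mixtures}

The preceding results are exact for a uniform background. To apply them in a
trap we use the local density approximation, as in Ref.~\cite{Catelani}. We
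neglect the mass difference, take a common harmonic potential $V(r)$, and label
the inner species as 1. In terms of the scattering lengths,
\begin{equation}
 \epsilon=\frac{a_{11}}{a_{12}},\qquad b=\frac{\sqrt{a_{11}a_{22}}}{a_{12}},
 \qquad\mu(r)=\epsilon\,\frac{\mu_2-V(r)}{\mu_1-V(r)} .
\end{equation}
The function $\mu(r)$ increases outward and equals $b$ at the interface. Singly
charged vortices are thus normal throughout the inner species if and only if
$b\leqslant\lambda$. By Eq.~(\ref{bracket}), a sufficient condition is
\begin{equation}
 a_{12}\geqslant a_{22}+\sqrt{a_{11}a_{22}} .
 \label{simple}
\end{equation}
They are coreless throughout if $\mu(0)>\lambda$. For atom numbers $N_1$ and
$N_2$, normalization of the TF densities and pressure balance put the interface
at $V=(1-x)\mu_1$, where $x=\sqrt{N_2/(N_1+N_2)}$. This gives
\begin{equation}
 \mu(0)=xb+(1-x)\epsilon .
\end{equation}

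In {\em set a} of Ref.~\cite{Gautam}, $10^6$ atoms of $^{87}$Rb ($99a_0$) are
surrounded by $5\times10^5$ atoms of $^{85}$Rb ($460a_0$), and $a_{12}=214a_0$.
Then $\epsilon=0.463$, $b=0.997$ and $\mu(0)=0.771$, whereas
Eq.~(\ref{bracket}) gives $\lambda<0.731$. The vortices are coreless.

In the other Rb mixture simulated there, $^{85}$Rb is tuned to $51a_0$ and
becomes the inner species. The right side of Eq.~(\ref{simple}) is then
$170a_0$, which is below $a_{12}$. The vortices are normal, whatever the
atom numbers. Both conclusions agree with the simulations of Ref.~\cite{Gautam}.


\section{Conclusions}

We have proved a necessary and sufficient condition for a singly charged
normal vortex to minimize the GP energy of a binary condensate. Whenever the
host is a stable bulk phase, stability against an infinitesimal filling
implies stability against every filling and deformation, although the
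interaction energy of a phase-separated mixture is not convex. Beyond the
threshold the core fills continuously, and large vortex dipoles become
coreless at the same point. For every higher charge there are mixtures in
which the filling is discontinuous.

These statements concern equilibrium with a reservoir of the second species.
Below the threshold, atoms placed in a core by an obstacle may still remain
there for a long time. Our results do not address that lifetime, or dipoles
whose cores overlap. Since $b$ and $\epsilon$ can be varied with a Feshbach
resonance, the threshold in Eq.~(\ref{criterion}) should be accessible in
$^{85}$Rb-$^{87}$Rb mixtures.


\end{document}
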